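\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lE}{\mathbb{E}^{\log}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\uh}{\underline{h}}
\newcommand{\uH}{\underline{H}}
\newcommand{\uq}{\underline{q}}
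\newcommand{\ub}{\underline{b}}
\newcommand{\uc}{\underline{c}}
\newcommand{\ud}{\underline{d}}

\begin{document}

\title[Ergodicity and the Chowla conjecture]{An Elementary Proof that Ergodicity Implies the Chowla Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis proved that if a logarithmic Furstenberg system of the Liouville or the M\"obius function is ergodic, then the logarithmic Chowla conjecture holds along the intervals that define the system. We give a short proof of this theorem. It uses no nilsystems, no inverse theorems, no Gowers uniformity of the primes, and no form of the Matom\"aki--Radziwi{\l}{\l} theorem. The deepest arithmetic inputs are Dirichlet's theorem and Brun's upper bound sieve.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
The Liouville function $\lambda$ is the completely multiplicative function that equals $-1$ at every prime. The M\"obius function $\mu$ agrees with $\lambda$ on squarefree integers and vanishes elsewhere. Chowla \cite{Ch65} conjectured that
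\begin{equation}\label{E:Chowla}
\lim_{M\to\infty}\frac1M\sum_{m=1}^M\lambda(m+n_1)\cdots\lambda(m+n_\ell)=0
\end{equation}
whenever $n_1,\dots,n_\ell$ are distinct. With logarithmic averages, this was proved for $\ell=2$ by Tao \cite{Tao16} and for odd $\ell$ by Tao and Ter\"av\"ainen \cite{TT19,TT18}. The recent preprint \cite{OAI26} treats $\ell=2$ with ordinary averages. To our knowledge the general case is open for both kinds of averages.

When all correlations of $\lambda$ exist, they define a shift invariant measure on $\{-1,1\}^\Z$, and thus a measure preserving system, called the Liouville system. The conjecture says that the coordinates are independent fair signs. Frantzikinakis \cite{Fr17} discovered that far less needs to be checked.

\begin{theorem*}[Frantzikinakis]
Ergodicity of the Liouville system is sufficient for \eqref{E:Chowla} to hold.
\end{theorem*}

The proof in \cite{Fr17}, which is the only one we know of at full strength, has two halves. The first shows that ergodicity forces the local uniformity seminorms of $\lambda$ to vanish. It relies on the Host--Kra structure theorem \cite{HK05}, the Green--Tao--Ziegler inverse theorem \cite{GTZ12}, equidistribution on nilmanifolds, and the short interval estimates of \cite{MR16,MRT15}. The second half is a theorem of Tao \cite{Tao17} that derives the logarithmic Chowla conjecture from this uniformity. It relies on the entropy decrement argument and the Gowers uniformity of the von Mangoldt function.

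There is another approach when the system has no non-trivial rational eigenvalues. It is then strongly stationary (see \cite{FH18,FLR25}), and Jenvey \cite{Je97} proved that ergodic strongly stationary systems are Bernoulli. This requires total ergodicity, a stronger hypothesis which never holds for $\mu$.

We keep the two halves of \cite{Fr17} and prove both directly. The argument has three components.
\begin{enumerate}
\item \emph{Rational frequencies} (Proposition~\ref{P:rational}). A sign change shows that the spectral measure of an ergodic $\lambda$ cannot have atoms at both a rational $\eta$ and its double. The relation $\lambda(2m)=-\lambda(m)$ then excludes all rational atoms. This replaces \cite{MR16,MRT15}. The sign change is the one behind the odd order results of \cite{TT19,TT18}, and the halving of frequencies is related to the divisibility of the spectrum proved in \cite{FLR25}.

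\item \emph{Induction on the order of uniformity.} We show that if uniformity fails, then the correlations of $\lambda$ along cubes correlate with their own dilates by primes (Proposition~\ref{P:lower}). As in the method of Daboussi and K\'atai \cite{Ka86}, multiplicativity enters through the Tur\'an--Kubilius inequality. On the other hand, up to a small error, only finitely many rational frequencies can contribute to this (Proposition~\ref{P:upper}), and the induction hypothesis disposes of those. Proposition~\ref{P:upper} is a uniform version of Jenvey's eigenvalue argument \cite{Je97}, which Frantzikinakis and Host \cite{FH18} first applied in this subject. The pairing of these two propositions is the main new point, and it replaces all use of nilpotent structure.

\item \emph{From uniformity to correlations} (Section~\ref{S:Chowla}). Here we follow Tao \cite{Tao16,Tao17}. We give a short form of his entropy decrement argument, based on the versions of Tao and Ter\"av\"ainen \cite{TT18} and of McNamara \cite{Mc20}. We then observe that an upper bound sieve can replace the Gowers uniformity of the primes. For two-point correlations, a sieve-based restriction estimate plays this role in \cite{Tao16}.
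\end{enumerate}

\subsection{Main results}
Throughout, $f$ denotes either $\lambda$ or $\mu$, and $\bI=([N_k])_{k\in\N}$, where $[N]=\{1,\dots,N\}$ and $N_k\to\infty$. The remaining terminology is defined in Section~\ref{S:notation}.

\subsubsection{Ergodicity and Chowla's conjecture}
Our aim is to prove the following result.

\begin{theorem}[{Frantzikinakis \cite[Theorem~1.1]{Fr17}}]\label{T:main}
Suppose that $f$ is ergodic for logarithmic averages on $\bI$. Let $\ell\geq0$, let $c_0,\dots,c_\ell\in\N$, and let $b_0,\dots,b_\ell$ be non-negative integers with $b_0c_i\neq b_ic_0$ for $i=1,\dots,\ell$. Then
\begin{equation}\label{E:main}
\lim_{k\to\infty}\lE_{m\in[N_k]}\,\prod_{i=0}^\ell f(c_im+b_i)=0.
\end{equation}
\end{theorem}

\begin{remarks}
$\bullet$ In \cite{Fr17} the linear forms are pairwise non-proportional. We only ask that the first form be proportional to none of the others, so factors $\mu^2$ are allowed.

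$\bullet$ The article \cite{Fr17} also contains variants for other multiplicative functions, which we do not treat.
\end{remarks}

\begin{corollary}
\textup{(i)} If $f$ is ergodic for logarithmic averages on every $\bI$ on which it admits correlations for these averages, then \eqref{E:main} holds with $N_k=k$.

\textup{(ii)} If $f$ is ergodic for Ces\`aro averages on $([N])_{N\in\N}$, then \eqref{E:Chowla} holds for $f$.
\end{corollary}

The deductions are those of \cite{Fr17}. For (i), every $\bI$ has a subsequence on which $f$ admits correlations. For (ii), the Ces\`aro limits in \eqref{E:Chowla} exist by hypothesis, and by partial summation the Ces\`aro and logarithmic correlations agree.

\subsubsection{Ergodicity and local uniformity}
Theorem~\ref{T:main} is the combination of the next two statements, which are proved in Sections~\ref{S:uniformity} and~\ref{S:Chowla}. They correspond to \cite[Theorem~1.6]{Fr17} and to the theorem of Tao \cite{Tao17} mentioned above.

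\begin{theorem}\label{T:uniformity}
If $f$ is ergodic for logarithmic averages on $\bI$, then it is locally uniform on $\bI$.
\end{theorem}

\begin{theorem}\label{T:Tao}
If $f$ is locally uniform on $\bI$, then \eqref{E:main} holds for all linear forms as in Theorem~\ref{T:main}.
\end{theorem}

Besides basic measure theory, we use without proof the mean ergodic theorem, Herglotz's theorem, the inequalities of Shannon and Pinsker, and three classical facts about primes:
\begin{itemize}
\item Mertens' estimate $L_N:=\sum_{p\leq N}1/p\sim\log\log N$;
\item Dirichlet's theorem that $\sum_{p\equiv1\ (\mathrm{mod}\ q)}1/p=\infty$ for every $q\in\N$;
\item Brun's upper bound for prime tuples (Theorem~\ref{T:Brun}).
\end{itemize}

\section{Background, notation, and tools}\label{S:notation}

\subsection{Logarithmic averages and ergodicity}
We write $\E$ for the uniform average over a finite set, and $\lE$ for the average with weights proportional to $1/n$. The letter $p$ denotes a prime, so that $\lE_{p\leq N}\,a(p)=L_N^{-1}\sum_{p\leq N}a(p)/p$. We put $\T=\mathbb{R}/\Z$ and $\e(t)=e^{2\pi it}$, and we extend $f$ to an even function on $\Z$ with $f(0)=0$.

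\begin{definition}
We say that $f$ \emph{admits correlations for logarithmic averages on $\bI$} if
$$
\lim_{k\to\infty}\lE_{m\in[N_k]}\,f(m+n_1)\cdots f(m+n_\ell)
$$
exists for all $\ell$ and all integers $n_1,\dots,n_\ell$, repetitions allowed. These limits are the moments of a unique shift invariant measure on $\{-1,0,1\}^\Z$, the \emph{Furstenberg measure}. If this measure is ergodic, we call $f$ \emph{ergodic for logarithmic averages on $\bI$}. The Ces\`aro notions use $\E$ instead of $\lE$.
\end{definition}

From now on we assume that $f$ admits correlations for logarithmic averages on $\bI$. It is convenient to work on a space that carries dilations as well as shifts. Let $\Omega$ be the Stone--\v{C}ech compactification of $\Z$, so that $C(\Omega)=\ell^\infty(\Z)$, with the $\sigma$-algebra generated by $C(\Omega)$. Fix a non-principal ultrafilter $\mathcal U$ on $\N$ and define a probability measure $\nu$ on $\Omega$ by
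$$
\int a\,d\nu:=\lim_{k\to\mathcal U}\lE_{m\in[N_k]}\,a(m),\qquad a\in\ell^\infty(\Z).
$$
Since $\mathcal U$ is arbitrary, \eqref{E:main} follows once we show that the corresponding integral vanishes.

We denote points of $\Omega$ by $m$. Expressions such as $cm+b$, $\e(\xi m)$, $\one_{d\mid m}$ and $m\bmod d$ are defined by continuous extension from $\Z$. All functions on $\Omega$ are assumed measurable, and norms refer to $\nu$ unless we indicate otherwise. For $d\in\N$ put
$$
(TF)(m):=F(m+1),\qquad (M_dF)(m):=F(dm),\qquad \nu_d:=d\,\one_{d\mid m}\cdot\nu .
$$
Then for bounded $F$ we have
\begin{equation}\label{E:affine}
\int TF\,d\nu=\int F\,d\nu,\qquad \int M_dF\,d\nu=\int F\,d\nu_d .
\end{equation}
Indeed, it suffices to check this for $F\in\ell^\infty(\Z)$, and then in each identity the two sums over $[N_k]$ with weight $1/m$ differ by a bounded amount. In particular, $m\bmod d$ is uniformly distributed, $\nu_d$ is a $T^d$-invariant probability measure, and $M_d$ is bounded on $L^2(\nu)$.

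Since $f(pm)=-f(m)$ unless $p\mid m$, it follows from \eqref{E:affine} that for $c_i\in\N$ and $b_i\in\Z$,
\begin{equation}\label{E:mult}
\int\prod_{i=1}^\ell f(c_im+pb_i)\,d\nu_p=(-1)^\ell\int\prod_{i=1}^\ell f(c_im+b_i)\,d\nu+O(1/p),
\end{equation}
where the implied constant depends only on $\ell$ and the $c_i$.

Let $A_{q,H}:=\E_{0\leq u<H}\,T^{qu}$. By the mean ergodic theorem, $A_{1,H}$ converges strongly to the orthogonal projection $\Pi$ onto the $T$-invariant functions in $L^2(\nu)$. If $w$ is a periodic sequence, then $\Pi w$ is constant, so
\begin{equation}\label{E:periodic}
\int wF\,d\nu=\int w\,d\nu\int F\,d\nu\qquad\text{for periodic $w$ and $T$-invariant $F$.}
\end{equation}
The spectral measure $\sigma_F$ of $F\in L^2(\nu)$ is the positive measure on $\T$ such that $\int T^tF\cdot\overline F\,d\nu=\int\e(t\xi)\,d\sigma_F(\xi)$ for all $t\in\Z$. Its total mass is $\norm F_2^2$, and
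\begin{equation}\label{E:spectral}
\lim_{K\to\infty}\norm{A_{r,K}F}_2^2=\sigma_F\{\xi\colon r\xi=0\},\qquad r\in\N.
\end{equation}

Let $\mathcal X$ be the $\sigma$-algebra generated by the shifts of $f$. The law of $(T^tf)_{t\in\Z}$ under $\nu$ is the Furstenberg measure. Hence \emph{if $f$ is ergodic, then every $T$-invariant $\mathcal X$-measurable function is constant}.

\subsection{Local uniformity}
We use the Fej\'er averages
$$
\E_{h\sim H}\,a(h):=\E_{0\leq u,v<H}\,a(u-v)=\sum_{|h|<H}\frac{H-|h|}{H^2}\,a(h).
$$
For bounded real $F$ and $G$ they satisfy
\begin{equation}\label{E:Fejer}
\E_{h\sim H}\int G\cdot T^{qh}F\,d\nu=\int A_{q,H}G\cdot A_{q,H}F\,d\nu .
\end{equation}
For $\uH\in\N^s$ we let $\E_{\uh\sim\uH}:=\E_{h_1\sim H_1}\cdots\E_{h_s\sim H_s}$, and we write $\E_{\uh\sim N}$ if every $H_i$ equals $N$. By $\uH\to\infty$ we mean $\min_iH_i\to\infty$. We write $\uq\uh$ for the coordinatewise product of two vectors and $\epsilon\cdot\uh$ for the scalar product.

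For real $F$ let $\Delta_hF:=F\cdot T^hF$. For $\uh\in\Z^s$ let
$$
\Delta_{\uh}F:=\Delta_{h_1}\cdots\Delta_{h_s}F=\prod_{\epsilon\in\{0,1\}^s}T^{\epsilon\cdot\uh}F,\qquad C(\uh):=\int\Delta_{\uh}f\,d\nu .
$$
When $s=0$ there is no average over $\uh$, and $\Delta_{\uh}F=F$. For $s\geq1$ and $\uq,\uH\in\N^s$ put
$$
S_{\uH}(\uq):=\E_{\uh\sim\uH}\,C(\uq\uh),\qquad S(\uq):=\inf_{\uH\in\N^s}S_{\uH}(\uq).
$$
These numbers do not depend on $\mathcal U$.

\begin{definition}
We call $f$ \emph{locally uniform on $\bI$} if $S(\uq)=0$ for all $s\in\N$ and $\uq\in\N^s$.
\end{definition}

The number $S(\uq)^{1/2^s}$ is the box seminorm of Host \cite{Ho09} for $T^{q_1},\dots,T^{q_s}$. For $\uq=(1,\dots,1)$ it is the Host--Kra seminorm \cite{HK05}, denoted by $\norm f_{U^s_{\log}(\bI)}$ in \cite{Fr17}. We need only the following standard properties.

\begin{lemma}\label{L:box}
Let $\uq\in\N^s$.
\begin{enumerate}
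\item[(i)] We have $S(\uq)\geq0$, and $S_{\uH}(\uq)\to S(\uq)$ as $\uH\to\infty$.
\item[(ii)] If $s\geq2$, then $S(\uq)\leq q_1\cdots q_s\,S(1,\dots,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{E:Fejer}, the average of $C(\uq\uh)$ over a single variable $h_i\sim H_i$ equals $\norm{A_{q_i,H_i}F}_2^2$, where $F$ is a product of shifts of $f$. In particular it is non-negative. Since $|A_{q,H'}A_{q,H}F-A_{q,H'}F|\leq2H/H'$, we have $\norm{A_{q,H'}F}_2\leq\norm{A_{q,H}F}_2+2H/H'$. Changing one coordinate at a time gives
$$
S_{\uH'}(\uq)\leq S_{\uH}(\uq)+4\sum_{i=1}^sH_i/H_i'.
$$
Now let $\uH'\to\infty$ and take the infimum over $\uH$.

(ii) The weight of $qh$ in the Fej\'er average of length $qH$ is $1/q$ times the weight of $h$ in that of length $H$. Hence $\E_{h\sim H}\,a(qh)\leq q\,\E_{h\sim qH}\,a(h)$ whenever $a\geq0$. As $s\geq2$, the average over all variables but one is a non-negative function of the remaining one. So we can apply this inequality to each variable in turn.
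\end{proof}

By part (i) we may let the last coordinate of $\uH$ tend to infinity first. Then \eqref{E:spectral} and \eqref{E:Fejer} give, for $s\geq0$, $\uq\in\N^s$ and $r\in\N$,
\begin{equation}\label{E:last}
S(\uq,r)=\lim_{\uH\to\infty}\E_{\uh\sim\uH}\,\sigma_{\Delta_{\uq\uh}f}\{\xi\colon r\xi=0\}.
\end{equation}

\subsection{The Tur\'an--Kubilius inequality}
Let $w_p:=p\,\one_{p\mid m}-1$. The next lemma is a conditional form of the dual Tur\'an--Kubilius inequality (see \cite[Chapter~4]{El79}).

\begin{lemma}\label{L:TK}
If $|F|\leq1$, then $\sum_p\frac1p\norm{\Pi(w_pF)}_2^2\leq1$. Consequently,
$$
\lE_{p\leq N}\Big|\int F\,d\nu_p-\int F\,d\nu\Big|\leq L_N^{-1/2}.
$$
\end{lemma}

\begin{proof}
The $w_p$ are pairwise orthogonal and $\norm{w_p}_2^2=p-1$. Put $G_p:=\Pi(w_pF)$. By \eqref{E:periodic}, the functions $w_pG_p$ are pairwise orthogonal and $\norm{w_pG_p}_2^2=(p-1)\norm{G_p}_2^2$. Since $\langle F,w_pG_p\rangle=\norm{G_p}_2^2$, the first assertion follows from Bessel's inequality. The second follows by Cauchy--Schwarz, because the difference of the two integrals is $\int G_p\,d\nu$.
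\end{proof}

\subsection{A Cauchy--Schwarz estimate}
Both halves of the proof use the following generalized von Neumann inequality. Estimates of this type are standard; compare \cite{FHK07,Tao17}. We write $\mathcal C$ for complex conjugation and $|\epsilon|=\sum_i\epsilon_i$.

\begin{lemma}\label{L:CS}
Let $\uc\in\N^\ell$ and $\ub\in\Z^\ell$. Let $u_n$, $n\in\Z$, be functions on $\Omega$ bounded by $1$, with $u_n=0$ for $n\notin[N]$. Then
\begin{multline*}
\Big|\frac1N\sum_n\int u_n(m)\prod_{i=1}^\ell f(c_im+b_in)\,d\nu\Big|^{2^\ell}\\
\ll\E_{\uh\sim N}\,\frac1N\sum_n\Big|\int\prod_{\epsilon\in\{0,1\}^\ell}\mathcal C^{|\epsilon|}u_{n+\epsilon\cdot(\uc\uh)}\big(m-\epsilon\cdot(\ub\uh)\big)\,d\nu\Big|,
\end{multline*}
where the implied constant depends only on $\ell$ and $\uc$.
\end{lemma}

\begin{proof}
On $\Omega\times\Z$ let $\rho$ be the product of $\nu$ with $1/N$ times counting measure. The maps $R_i(m,n):=(m-b_i,n+c_i)$ commute and preserve $\rho$, and $f(c_im+b_in)$ is $R_i$-invariant. So it suffices to show that
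$$
\Big|\int UF_1\cdots F_\ell\,d\rho\Big|^{2^\ell}\ll\E_{\uh\sim N}\Big|\int\prod_{\epsilon\in\{0,1\}^\ell}\mathcal C^{|\epsilon|}R_1^{\epsilon_1h_1}\cdots R_\ell^{\epsilon_\ell h_\ell}U\,d\rho\Big|
$$
whenever $U,F_1,\dots,F_\ell$ are bounded by $1$, $U$ is supported on $\Omega\times[N]$, and each $F_i$ is $R_i$-invariant.

We use induction on $\ell$, the case $\ell=0$ being trivial. Let $V:=UF_1\cdots F_{\ell-1}$. The function $V':=\E_{0\leq u<N}\,R_\ell^uV$ is supported on a set of measure at most $c_\ell+1$. Therefore
$$
\Big|\int VF_\ell\,d\rho\Big|^2=\Big|\int V'F_\ell\,d\rho\Big|^2\leq(c_\ell+1)\int|V'|^2\,d\rho=(c_\ell+1)\,\E_{h\sim N}\int V\cdot\overline{R_\ell^hV}\,d\rho .
$$
Raise this to the power $2^{\ell-1}$ and use Jensen's inequality. Then apply the induction hypothesis to $U\cdot\overline{R_\ell^hU}$ and the $R_i$-invariant functions $F_i\cdot\overline{R_\ell^hF_i}$, $i<\ell$.
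\end{proof}

When applying this lemma we will use that, under $\E_{\uh\sim N}$, a non-zero linear form in $\uh$ takes any given value with probability at most $1/N$.

\section{Local uniformity of the Liouville and M\"obius functions}\label{S:uniformity}

In this section $f$ is ergodic for logarithmic averages on $\bI$, and we prove Theorem~\ref{T:uniformity}.

\subsection{Sketch of the proof}
We show by induction on $s$ that $S$ vanishes on $\N^s$. Step~1 is the case $s=1$. To pass from $s$ to $s+1$ we estimate
$$
\lE_{p\leq N}\,\E_{\uh\sim\uH}\,C(\uh)\,C(p\uh),\qquad\uH\in\N^s,
$$
in two ways. Step~2 bounds it from below in terms of the seminorm of order $s+1$. Steps~3 and~4 bound it from above in terms of a seminorm of order $s$, with an error $O(1/L_N)$.

\subsection{Step 1 (Rational frequencies)}

\begin{proposition}\label{P:rational}
We have $\sigma_f\{\xi\}=0$ for every rational $\xi\in\T$.
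\end{proposition}

\begin{proof}
All frequencies in this proof are rational. Put $f_\xi(m):=f(m)\,\e(-\xi m)$ and $\alpha_\xi:=\Pi f_\xi$. Then
$$
\e(\xi m)\,\alpha_\xi=\lim_{H\to\infty}\E_{0\leq t<H}\,\e(-t\xi)\,T^tf .
$$
This function is $\mathcal X$-measurable and bounded by $1$, and its squared $L^2$ norm is $\sigma_f\{\xi\}$. We must show that $\alpha_\xi=0$.

For bounded $F$ we have $A_{1,H}M_dF=M_dA_{1,dH}(d\,\one_{d\mid m}F)$. Letting $H\to\infty$ gives
\begin{equation}\label{E:PiM}
\Pi M_dF=M_d\Pi(d\,\one_{d\mid m}F).
\end{equation}
Also, by \eqref{E:affine} and \eqref{E:periodic}, $M_d$ preserves the $L^2$ norm of $T$-invariant functions.

\begin{claim*}
For every $\eta$, either $\alpha_{2\eta}=0$ or $\alpha_\eta=0$.
\end{claim*}

The functions $|\alpha_\eta|$, $|\alpha_{2\eta}|$ and $\tau:=\alpha_{2\eta}\,\overline{\alpha_\eta}^{\,2}$ are $T$-invariant. They are also $\mathcal X$-measurable, since they do not change when each $\alpha_\xi$ is multiplied by $\e(\xi m)$. By ergodicity they are constants, so it suffices to show that $\tau=0$.

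Let $q$ be the denominator of $\eta$, let $\xi\in\{\eta,2\eta\}$, and let $p\equiv1\pmod q$. Then $M_pf_\xi=-f_\xi$ outside a set of measure $1/p$. By \eqref{E:PiM} we have $\Pi M_pf_\xi=M_p\alpha_\xi+M_p\Pi(w_pf_\xi)$, and hence
$$
\norm{M_p\alpha_\xi+\alpha_\xi}_2\leq\norm{\Pi(w_pf_\xi)}_2+2p^{-1/2}.
$$
By Lemma~\ref{L:TK} and Dirichlet's theorem, there is a sequence of primes $p\equiv1\pmod q$ along which the right side tends to $0$ for both values of $\xi$. Along this sequence,
$$
\tau=M_p\tau=M_p\alpha_{2\eta}\cdot\overline{M_p\alpha_\eta}^{\,2}\longrightarrow-\tau .
$$
This proves the claim.

Now let $\beta_\xi:=\Pi\big(f(2m)\,\e(-\xi m)\big)$. Since $2\cdot\one_{2\mid m}=1+\e(m/2)$, identity \eqref{E:PiM} with $d=2$ and $F=f_\eta$ gives
\begin{equation}\label{E:beta}
\beta_{2\eta}=M_2(\alpha_\eta+\alpha_{\eta+1/2}).
\end{equation}
If $\alpha_{2\eta}\neq0$, the claim shows that $\alpha_\eta=\alpha_{\eta+1/2}=0$. Therefore
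\begin{equation}\label{E:either}
\text{for every $\xi$, either $\alpha_\xi=0$ or $\beta_\xi=0$.}
\end{equation}
If $f=\lambda$, then $\beta_\xi=-\alpha_\xi$ and we are done.

If $f=\mu$, then $f(2m)=-f(m)\one_{2\nmid m}$, so
$$
\beta_\xi=\tfrac12(\alpha_{\xi+1/2}-\alpha_\xi)=-\beta_{\xi+1/2}.
$$
If $\beta_\xi$ were non-zero, then \eqref{E:either} would give $\alpha_\xi=\alpha_{\xi+1/2}=0$, a contradiction. So every $\beta_\xi$ vanishes, and $\alpha_{\eta+1/2}=\alpha_\eta$ for every $\eta$. Now \eqref{E:beta} gives $M_2\alpha_\eta=0$, whence $\alpha_\eta=0$.
\end{proof}

\subsection{Step 2 (Cube correlations correlate with their dilates)}

\begin{proposition}\label{P:lower}
Let $s\in\N$ and let $\delta:=S(1,\dots,1)$, with $s+1$ entries. If $\delta>0$, then for all sufficiently large $N$ and every $\uH\in\N^s$,
$$
\lE_{p\leq N}\,\E_{\uh\sim\uH}\,C(\uh)\,C(p\uh)\geq\tfrac12\,\delta^{2^s}.
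$$
\end{proposition}

\begin{proof}
Let $W:=N!$ and $p\leq N$. We first show that for real $F$ with $|F|\leq1$ and $H\in\N$,
\begin{equation}\label{E:onestep}
\Big(\E_{h\sim WH}\int\Delta_hF\,d\nu_p\Big)^2\leq\E_{h\sim H}\int\Delta_{ph}F\,d\nu_p .
\end{equation}
Put $F':=p\,\one_{p\mid m}F$. The interval $\{0,\dots,WH-1\}$ is a disjoint union of translates of $\{0,p,\dots,(H-1)p\}$. So $A_{1,WH}F'$ is an average of shifts of $A_{p,H}F'=p\,\one_{p\mid m}A_{p,H}F$. By \eqref{E:Fejer},
$$
\Big|\E_{h\sim WH}\int\Delta_hF\,d\nu_p\Big|\leq\norm{A_{1,WH}F'}_{L^1(\nu)}\leq\norm{A_{p,H}F}_{L^1(\nu_p)}\leq\norm{A_{p,H}F}_{L^2(\nu_p)}.
$$
As $\nu_p$ is $T^p$-invariant, the square of the last norm is the right side of \eqref{E:onestep}.

Applying \eqref{E:onestep} and Jensen's inequality to $h_1,\dots,h_s$ in turn, we obtain
$$
\Big(\E_{\uh\sim W\uH}\int\Delta_{\uh}F\,d\nu_p\Big)^{2^s}\leq\E_{\uh\sim\uH}\int\Delta_{p\uh}F\,d\nu_p .
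$$
Take $F=\Delta_tf$, average over $t\sim K$, use Jensen's inequality again, and let $K\to\infty$. By ergodicity, for each $\uh\in\Z^s$ we have
\begin{equation}\label{E:ergodic}
\E_{t\sim K}\,\Delta_{\uh}\Delta_tf=\Delta_{\uh}f\cdot\E_{t\sim K}\,T^t\Delta_{\uh}f\longrightarrow C(\uh)\,\Delta_{\uh}f
\end{equation}
in $L^2(\nu)$, and hence in $L^2(\nu_p)$. Setting $G:=\E_{\uh\sim W\uH}\,C(\uh)\,\Delta_{\uh}f$, we get
\begin{equation}\label{E:G}
\Big(\int G\,d\nu_p\Big)^{2^s}\leq\E_{\uh\sim\uH}\,C(p\uh)\int\Delta_{p\uh}f\,d\nu_p=\E_{\uh\sim\uH}\,C(p\uh)\,C(\uh)+O_s(1/p).
\end{equation}
The last equality is \eqref{E:mult}, the number $2^s$ of factors being even.

The function $G$ is bounded by $1$ and does not depend on $p$. By \eqref{E:ergodic},
$$
\int G\,d\nu=\lim_{K\to\infty}S_{(W\uH,K)}(1,\dots,1)\geq\delta .
$$
So Lemma~\ref{L:TK} gives $\lE_{p\leq N}\int G\,d\nu_p\geq\delta-L_N^{-1/2}$, which is positive for large $N$. Averaging \eqref{E:G} over $p\leq N$ and using Jensen's inequality, we conclude that
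$$
\lE_{p\leq N}\,\E_{\uh\sim\uH}\,C(\uh)\,C(p\uh)\geq\big(\delta-L_N^{-1/2}\big)^{2^s}-O_s(1/L_N),
$$
uniformly in $\uH$. Since $L_N\to\infty$, the result follows.
\end{proof}

\subsection{Step 3 (Only finitely many frequencies survive dilation)}
This step uses neither ergodicity nor multiplicativity. What matters for us is that the bound is uniform in the shifts $b_i$ and in $\xi$.

\begin{proposition}\label{P:upper}
For all $\ell,N\in\N$ there is $Q\in\N$ with the following property. If $b_1,\dots,b_\ell\in\Z$, $g_p:=\prod_{i=1}^\ell T^{pb_i}f$, and $\xi\in\T$ satisfies $Q\xi\neq0$, then
$$
\sum_{p\leq N}\frac1p\,\sigma_{g_p}\{\theta\colon p\theta=\xi\}\ll_\ell1 .
$$
\end{proposition}

\begin{proof}
Take $Q:=(2^\ell N^{2^\ell})!$ and write $x_p:=\sigma_{g_p}\{\theta\colon p\theta=\xi\}$. By the mean ergodic theorem, the limit
$$
u_p:=\lim_{J\to\infty}\E_{0\leq j<J}\,\e(-j\xi)\,T^{jp}g_p
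$$
exists in $L^2(\nu)$. It satisfies
$$
|u_p|\leq1,\qquad T^pu_p=\e(\xi)\,u_p,\qquad\int u_p\,g_p\,d\nu=x_p .
$$
Let $N'\leq N$. Apply Lemma~\ref{L:CS} with $N'$ in place of $N$ and all $c_i=1$, taking $u_n=0$ unless $n$ is a prime in $[N']$.

Consider a term $(\uh,n)$ on the right side for which the $2^\ell$ numbers $p_\epsilon:=n+\epsilon\cdot\uh$ are distinct. We claim that it vanishes. We may assume that every $p_\epsilon$ is a prime in $[N']$. The integrand $V$ is a product of shifts of the functions $\mathcal C^{|\epsilon|}u_{p_\epsilon}$. Hence, with $P:=\prod_\epsilon p_\epsilon$, we have
$$
T^PV=\e(r\xi)\,V,\qquad\text{where}\quad r:=\sum_\epsilon(-1)^{|\epsilon|}P/p_\epsilon .
$$
The prime $n$ divides all terms of this sum except one, so $r\neq0$. Also $|r|\leq2^\ell N^{2^\ell}$, so $r$ divides $Q$. Thus $\e(r\xi)\neq1$, and $\int V\,d\nu=0$ as claimed.

The $\uh$ for which two of the numbers $\epsilon\cdot\uh$ coincide have probability $O_\ell(1/N')$. Lemma~\ref{L:CS} therefore gives
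$$
\frac1{N'}\sum_{p\leq N'}x_p\ll_\ell(N')^{-1/2^\ell}\qquad\text{for every }N'\leq N.
$$
Summing over dyadic ranges of $p$ completes the proof.
\end{proof}

\subsection{Step 4 (Closing the induction)}

\begin{proof}[Proof of Theorem~\ref{T:uniformity}]
By Proposition~\ref{P:rational} and \eqref{E:last}, $S$ vanishes on $\N$. Suppose that it vanishes on $\N^s$ for some $s\geq1$. By Lemma~\ref{L:box}(ii), it suffices to show that $\delta:=S(1,\dots,1)$, with $s+1$ entries, is zero. Suppose that $\delta>0$, and let $N$ be large.

For $\uh\in\Z^{s-1}$ let $\sigma_{\uh}$ be the spectral measure of $\Delta_{\uh}f$. It has mass at most $1$, and since $f$ is real,
$$
C(\uh,t)=\int\e(-t\xi)\,d\sigma_{\uh}(\xi),\qquad C(p\uh,pt)=\int\e(tp\theta)\,d\sigma_{p\uh}(\theta).
$$
By the bounded convergence theorem,
$$
\lim_{K\to\infty}\E_{t\sim K}\,C(\uh,t)\,C(p\uh,pt)=\int\sigma_{p\uh}\{\theta\colon p\theta=\xi\}\,d\sigma_{\uh}(\xi).
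$$
Let $Q$ be given by Proposition~\ref{P:upper} for $N$ and $\ell=2^{s-1}$. It does not depend on $\uh$. Apply $\lE_{p\leq N}$ to the last identity. The resulting integrand is at most $1$ everywhere. Where $Q\xi\neq0$ it is $O_s(1/L_N)$, by Proposition~\ref{P:upper} with $g_p=\Delta_{p\uh}f$. Averaging over $\uh$ and using Proposition~\ref{P:lower}, we find that for every $\uH\in\N^{s-1}$,
$$
\tfrac12\,\delta^{2^s}\leq\E_{\uh\sim\uH}\,\sigma_{\uh}\{\xi\colon Q\xi=0\}+O_s(1/L_N).
$$
Let $\uH\to\infty$. By \eqref{E:last}, the first term on the right tends to $S(1,\dots,1,Q)$, with $s$ entries, which is zero by the induction hypothesis. So $\delta^{2^s}\ll_s1/L_N$ for all large $N$, a contradiction.
\end{proof}

\section{Local uniformity implies the Chowla conjecture}\label{S:Chowla}

We now prove Theorem~\ref{T:Tao}; ergodicity plays no further role. Fix linear forms as in Theorem~\ref{T:main}, and allow implied constants to depend on them. For $n\in\N$ put
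$$
F_n(m):=\prod_{i=0}^\ell f(c_im+b_in),\qquad\kappa(n):=\int F_n\,d\nu .
$$
We have to show that $\kappa(1)=0$.

\subsection{Step 1 (Entropy decrement)}
For finitely valued random variables on $(\Omega,\nu)$, let $\HH$ denote entropy and $\II$ mutual information, with natural logarithms. We use subadditivity, the chain rule, and the following two facts (see \cite[Chapter~2 and Lemma~11.6.1]{CT06}).
\begin{itemize}
\item If $R$ and $Z$ are independent, then $\II(X;R\mid Z)=\II((X,Z);R)\geq\II(X;R)$.
\item (Pinsker's inequality) The $\ell^1$ distance between the law of $(X,R)$ and the product of its marginals is at most $\sqrt{2\,\II(X;R)}$.
\end{itemize}
The next result is due to Tao \cite{Tao16} and Tao and Ter\"av\"ainen \cite{TT19,TT18}. The telescoping in the proof comes from \cite{TT18}, and Pinsker's inequality is applied one prime at a time as in \cite{Mc20}.

\begin{proposition}\label{P:entropy}
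We have $\lE_{p\leq N}\,|\kappa(p)-(-1)^{\ell+1}\kappa(1)|\to0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Let $B:=1+\max_ib_i$ and $Y(m):=(f(c_im+v))_{0\leq i\leq\ell,\ 0\leq v<c_i}$. The residues $r_p:=m\bmod p$ are uniformly distributed and jointly independent. For $j\geq0$ put
$$
X_j:=(T^tY)_{0\leq t<B2^j},\qquad Z_j:=(r_p)_{p\leq2^j},\qquad a_j:=2^{-j}\,\HH(X_j\mid Z_j)\geq0 .
$$
For $j\geq1$, the variable $X_j$ consists of $X_{j-1}$ and a shift of $X_{j-1}$, and shifts permute the level sets of $Z_{j-1}$. Hence $\HH(X_j\mid Z_{j-1})\leq2\,\HH(X_{j-1}\mid Z_{j-1})=2^ja_{j-1}$. By the chain rule and independence,
$$
2^j(a_{j-1}-a_j)\geq\HH(X_j\mid Z_{j-1})-\HH(X_j\mid Z_j)\geq\sum_{2^{j-1}<p\leq2^j}\II(X_j;r_p).
$$
Write $I_p:=\II(X_j;r_p)$ for $2^{j-1}<p\leq2^j$. Dividing by $2^j$ and summing over $j$ gives $\sum_pI_p/p\leq2a_0$.

For such $p$ and $j$, each $T^uF_p$ with $0\leq u<p$ is a function of $X_j$. Thus
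$$
\sum_{0\leq u<p}\one_{p\mid r_p+u}\,T^uF_p
$$
is a function of the pair $(X_j,r_p)$, and it is bounded by $1$. Its mean is $\int F_p\,d\nu_p$ under the joint law and $\int F_p\,d\nu$ under the product of the marginals. By Pinsker's inequality and \eqref{E:mult},
$$
|\kappa(p)-(-1)^{\ell+1}\kappa(1)|\leq\sqrt{2I_p}+O(1/p).
$$
By Cauchy--Schwarz, the logarithmic average of the right side over $p\leq N$ is $O(L_N^{-1/2})$.
\end{proof}

\subsection{Step 2 (Averaging over the primes)}
Let $\varphi$ be Euler's function. We use the classical upper bound sieve in the following form.

\begin{theorem}[{Brun; see \cite[Theorems~2.2 and~2.3]{HR74}}]\label{T:Brun}
Let $t_1,\dots,t_K$ be distinct integers, let $D:=\prod_{i<j}|t_i-t_j|$, and let $N\geq2$. Then
$$
\#\{n\in[N]\colon n+t_1,\dots,n+t_K\text{ are prime}\}\ll_K\Big(\frac D{\varphi(D)}\Big)^K\frac N{(\log N)^K}.
$$
\end{theorem}

We also recall that for every $A>0$,
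\begin{equation}\label{E:totient}
\sum_{v\leq x}\big(v/\varphi(v)\big)^A\ll_Ax .
\end{equation}
Indeed, the summand equals $\sum_{d\mid v}g(d)$, where $g\geq0$ is multiplicative, supported on squarefree integers, and satisfies $g(p)=O_A(1/p)$. So the sum is at most $x\prod_p(1+g(p)/p)$.

\begin{proposition}\label{P:primes}
If $f$ is locally uniform on $\bI$, then $\lE_{p\leq N}\,|\kappa(p)|\to0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
For bounded $F$ and $b\in\Z$, the integral $\int F(c_0m+b)\,d\nu=\int T^bF\,d\nu_{c_0}$ does not change when $F$ is replaced by $A_{c_0,K}F$. So Cauchy--Schwarz and \eqref{E:spectral} give
\begin{equation}\label{E:progression}
\Big|\int F(c_0m+b)\,d\nu\Big|^2\leq c_0\,\sigma_F\{\xi\colon c_0\xi=0\}.
\end{equation}
If $\ell=0$, this and \eqref{E:last} show that $\kappa$ vanishes identically. So let $\ell\geq1$.

Apply Lemma~\ref{L:CS} with $\uc=(c_1,\dots,c_\ell)$, $\ub=(b_1,\dots,b_\ell)$, and
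$$
u_n(m):=\operatorname{sgn}(\kappa(n))\,f(c_0m+b_0n)
$$
for primes $n\leq N$, with $u_n=0$ otherwise. Put $d_i:=b_0c_i-b_ic_0$ for $i=1,\dots,\ell$; these are non-zero by hypothesis. The integrand on the right side of the lemma is either $0$ or $\pm(\Delta_{\ud\uh}f)(c_0m+b_0n)$, and it is $0$ unless all the numbers $n+\epsilon\cdot(\uc\uh)$ are primes in $[N]$. Using \eqref{E:progression} we get
\begin{equation}\label{E:rgamma}
\Big(\frac1N\sum_{p\leq N}|\kappa(p)|\Big)^{2^\ell}\ll\E_{\uh\sim N}\,\pi_N(\uh)\,\gamma(\uh)^{1/2}.
\end{equation}
Here $\pi_N(\uh)$ is the proportion of $n\in[N]$ such that $n+\epsilon\cdot(\uc\uh)$ is prime for every $\epsilon\in\{0,1\}^\ell$, and
$$
\gamma(\uh):=\sigma_{\Delta_{\ud\uh}f}\{\xi\colon c_0\xi=0\}.
$$
By \eqref{E:last} and the symmetry of the Fej\'er weights,
\begin{equation}\label{E:gamma}
\lim_{N\to\infty}\E_{\uh\sim N}\,\gamma(\uh)=S(|d_1|,\dots,|d_\ell|,c_0)=0 .
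\end{equation}

Next we check that
\begin{equation}\label{E:meansquare}
\E_{\uh\sim N}\,\pi_N(\uh)^2\ll(\log N)^{-2^{\ell+1}}.
\end{equation}
The pairwise differences of the $2^\ell$ numbers $\epsilon\cdot(\uc\uh)$ are non-zero linear forms in $\uh$. Each is $O(N)$ and takes any given value with probability at most $1/N$. The $\uh$ for which some difference vanishes therefore contribute $O(1/N)$. For the other $\uh$ we apply Theorem~\ref{T:Brun} with $K=2^\ell$. The factor $D/\varphi(D)$ is at most the product of $|v|/\varphi(|v|)$ over the differences $v$. By H\"older's inequality and \eqref{E:totient}, every fixed power of this product has bounded average. This proves \eqref{E:meansquare}.

Applying Cauchy--Schwarz to \eqref{E:rgamma} and using \eqref{E:gamma} and \eqref{E:meansquare}, we obtain
$$
\sum_{p\leq N}|\kappa(p)|=o(N/\log N).
$$
Partial summation gives $\sum_{p\leq N}|\kappa(p)|/p=o(\log\log N)=o(L_N)$, as required.
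\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:Tao} and~\ref{T:main}]
Propositions~\ref{P:entropy} and~\ref{P:primes} give $\kappa(1)=0$. This holds for every choice of the ultrafilter $\mathcal U$, so the limit in \eqref{E:main} exists and is zero. This proves Theorem~\ref{T:Tao}, and together with Theorem~\ref{T:uniformity} it proves Theorem~\ref{T:main}.
\end{proof}

\end{document}
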